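\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{{\mathrm{b}D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\newtheorem{nott}[deff]{Notation}
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
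\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[A Szeg\H o Theorem for Clark Measures]{A Szeg\H o Theorem for the Clark Measures of Inner Functions on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\thanks{{\em Math Subject Classification 2020}: 32M15, 31C10, 47B35}

\begin{abstract}
Let $\mu_\alpha$, $\alpha\in\T$, be the Clark measures of an arbitrary inner function $\phi$ on an arbitrary bounded symmetric domain $D$. We determine the closure $H^2(\mu_\alpha)$ of the holomorphic polynomials in $L^2(\mu_\alpha)$ for every $\alpha$. The measure $\mu_\alpha$ has a canonical disintegration along the \v Silov boundaries of the boundary components of $D$, and $H^2(\mu_\alpha)$ consists of the functions which are of Smirnov class on almost every fibre. This gives a necessary and sufficient condition of Szeg\H o type for the equality $H^2(\mu_\alpha)=L^2(\mu_\alpha)$. On the polydisc $\Db^n$, equality holds if and only if the $(n-1)$-dimensional marginals of $\mu_\alpha$ are absolutely continuous. For rational $\phi$ on any $D$, it holds if and only if the level set of $\phi$ contains no bundle of tori, so that a necessary condition due to Calzi is also sufficient.
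\end{abstract}
\maketitle

\section{Introduction}

Let $\Db$ be the unit disc in $\C$ and $\T$ its boundary, and let $D\subseteq\C^n$ be a convex circular bounded symmetric domain with \v Silov boundary $\bD$. If $\phi\colon D\to\Db$ is holomorphic and $\alpha\in\T$, then the positive pluriharmonic function
\[
\Re\left(\frac{\alpha+\phi}{\alpha-\phi}\right)=\frac{1-\abs{\phi}^2}{\abs{\alpha-\phi}^2}
\]
is the Poisson--Szeg\H o integral of a unique positive measure $\mu_\alpha$ on $\bD$, called a Clark measure of $\phi$. These measures go back to D.\ N.\ Clark~\cite{Clark} for $D=\Db$ (cf.~\cite{CMR} for the classical theory). They were studied on balls and polydiscs by A.\ B.\ Aleksandrov and E.\ Doubtsov~\cite{AD,Doubtsov}, and on general bounded symmetric domains by M.\ Calzi~\cite{Calzi1}.

Suppose that $\phi$ is inner, that is, that its radial limits have modulus $1$ almost everywhere on $\bD$. Clark's construction then embeds the model space $H^2(D)\ominus\phi H^2(D)$ isometrically in $L^2(\mu_\alpha)$. The range of this embedding is the closure $H^2(\mu_\alpha)$ of the holomorphic polynomials (cf.~\cite[Section 3]{Doubtsov} and~\cite[Theorem 4.16]{Calzi1}). On the disc, and on the ball by~\cite{AD}, the range is always the whole of $L^2(\mu_\alpha)$. Doubtsov~\cite{Doubtsov} showed that on polydiscs this depends on both $\phi$ and $\alpha$, and considered the problem of deciding when $H^2(\mu_\alpha)=L^2(\mu_\alpha)$.

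Subsequent work has mostly concerned \emph{rational} inner functions. For these, the problem was solved on the bidisc in~\cite{BCS,ABBCS}, and on all polydiscs by Calzi~\cite[Theorem 2.6]{Calzi2}. For rational inner functions on general domains, Calzi gave a sufficient condition and a different necessary one~\cite[Propositions 4.1 and 4.4]{Calzi2}. The latter requires that the level set of $\phi$ contain no `bundle of tori', and it may fail even when $D$ is irreducible. To the best of our knowledge, no characterization was available for rational inner functions on general domains, or for general inner functions on polydiscs.

We solve the problem for every $D$, every inner function and every $\alpha$, and we also identify $H^2(\mu_\alpha)$ when it is a proper subspace. The main result is Theorem~\ref{teo:main}. It states that $\mu_\alpha$ has a coarsest disintegration into measures with log-integrable densities on the \v Silov boundaries of boundary components of $D$, and that $f\in L^2(\mu_\alpha)$ belongs to $H^2(\mu_\alpha)$ exactly when it is of Smirnov class on almost every fibre. One may compare this with Thomson's decomposition of planar measures~\cite{Thomson}. It follows (Corollary~\ref{cor:szego}) that $H^2(\mu_\alpha)=L^2(\mu_\alpha)$ if and only if
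\[
\int_{\bD}\log\frac{\dd\mu_\alpha}{\dd\Lambda}\,\dd\Lambda=-\infty
\]
for every average $\Lambda$ of normalized length measures on tori. On polydiscs, equality is characterized by the absolute continuity of the marginals of $\mu_\alpha$ (Theorem~\ref{teo:polydisc}). For rational $\phi$ we compute the disintegration from $\nabla\phi$ and show that Calzi's necessary condition is sufficient; on domains of tube type it amounts to the coprimality of two explicit polynomials (Theorem~\ref{teo:rational}). The general results also apply to the singular part of $\mu_\alpha$ when $\phi$ is not inner.

The arguments of~\cite{ABBCS,Calzi2} produce rational functions which agree with the conjugate coordinates on the level set, and our method is different. We use an integral operator on the discs through the origin to transfer approximation problems from $L^2(\mu_\alpha)$ to the Hardy space of $D$. There we apply H.\ Upmeier's classification of the irreducible representations of the Toeplitz $C^*$-algebra~\cite{Upmeier1,Upmeier2}.

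The paper is organized as follows. Section~\ref{sec:2} contains the transfer argument and the case of polydiscs, neither of which requires Jordan theory. Section~\ref{sec:3} collects what we need on boundary components and Toeplitz operators. The main theorem is proved in Section~\ref{sec:4}, and Section~\ref{sec:5} deals with rational inner functions and ends with two examples.

\section{Inner Functions on Polydiscs}\label{sec:2}

The domain $D$ is arbitrary until Theorem~\ref{teo:polydisc}.

\begin{nott}
We write $K$ for the identity component of the group of linear automorphisms of $D$, and choose coordinates so that $K\subseteq U(n)$. The group $K$ is transitive on $\bD$. We let $\beta$ be the $K$-invariant probability measure on $\bD$, and $\beta_\T$ the normalized Haar measure on $\T$.

For a finite positive measure $\tau$ on $\bD$, we write $H^2(\tau)$ for the closure of the holomorphic polynomials in $L^2(\tau)$. Thus $H^2(\beta)$ is the Hardy space, and we let $P$ be the orthogonal projector of $L^2(\beta)$ onto it. For a function $x$ on $D$ or on $\bD$, and for $\zeta\in\bD$, we set $x^\zeta(\lambda)\coloneqq x(\lambda\zeta)$.

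We fix a holomorphic function $\phi\colon D\to\Db$, with radial limit function $\phi_1$, and $\alpha\in\T$. We let \emph{$\mu$ be the singular part of $\mu_\alpha$} with respect to $\beta$, so that $\mu=\mu_\alpha$ if $\phi$ is inner. For $f\in L^2(\mu)$, we let $d(f)$ be the distance of $f$ from $H^2(\mu)$. For $t\in(0,1)$ we set
\[
h_t\coloneqq\frac{\sqrt{1-t^2}}{1-t\overline\alpha\phi}\in H^2(\beta),\qquad c_t\coloneqq\sqrt{\frac{1-t}{1+t}}.
\]
Replacing $\phi$ with $\overline\alpha\phi$, we shall assume that $\alpha=1$ in the proofs of this section.
\end{nott}

\begin{prop}\label{prop:slices}
For $\zeta\in\bD$, let $\sigma_\zeta$ be the Clark measure on $\T$ associated with $\phi^\zeta$ and $\alpha$. Then:
\begin{enumerate}
\item[\textnormal{(1)}] $\int f\,\dd\mu_\alpha=\int_{\bD}\int_\T f^\zeta\,\dd\sigma_\zeta\,\dd\beta(\zeta)$ for every Borel function $f\ge0$, and $\sigma_\zeta(\T)$ does not depend on $\zeta$;
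\item[\textnormal{(2)}] $\mu$ is the restriction of $\mu_\alpha$ to $\phi_1^{-1}(\alpha)$, and $\mu_\alpha-\mu=\frac{1-\abs{\phi_1}^2}{\abs{\alpha-\phi_1}^2}\cdot\beta$;
\item[\textnormal{(3)}] $\abs{h_t}^2\cdot\beta\to\mu$ vaguely as $t\to1^-$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is the disintegration into slices (cf.~\cite[Theorem 3.1]{Calzi1}), and (2) follows from (1) and the case of the disc. The proof of (3) is as in one variable. On $\bD$,
\[
\frac{1-t^2\abs{\phi_1}^2}{\abs{1-t\phi_1}^2}=\abs{h_t}^2+\frac{t^2(1-\abs{\phi_1}^2)}{\abs{1-t\phi_1}^2}.
\]
The left-hand side is the density of the Clark measure of $t\phi$. This measure converges vaguely to $\mu_\alpha$, since the same holds on every slice. In addition,
\begin{equation}\label{eq:elementary}
t\abs{1-z}\le\abs{1-tz}\qquad\text{for }\abs z\le1,
\end{equation}
so that the last term tends to the density of $\mu_\alpha-\mu$ in $L^1(\beta)$, by dominated convergence.
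\end{proof}

Our first result expresses $d$, up to a constant, in terms of Hankel operators on the Hardy space.

\begin{teo}\label{teo:distance}
For every $f\in C(\bD)$,
\[
\limsup_{t\to1^-}\norm{(I-P)(fh_t)}_{L^2(\beta)}\le d(f)\le5\liminf_{t\to1^-}\norm{(I-P)(fh_t)}_{L^2(\beta)}.
\]
In particular, $H^2(\mu)=L^2(\mu)$ if and only if $(I-P)(\overline{\zeta_j}h_t)\to0$ in $L^2(\beta)$ for $j=1,\dots,n$.
\end{teo}

The second inequality is the substantial one, since the distance from the polynomials may jump upwards under vague limits. We do not know whether $5$ may be replaced with $1$. The proof rests on two lemmas. The first concerns the companion of Pommerenke's integration operator~\cite{Pommerenke}, and begins with a standard computation from the theory of de Branges--Rovnyak spaces (cf.~\cite[Chapter III]{Sarason}).

\begin{lem}\label{lem:disc}
Let $\psi\colon\Db\to\Db$ be holomorphic, with Clark measure $\sigma$ at $1$. Take $t,\rho\in(0,1)$ and set $v\coloneqq t(1-\psi)/(1-t\psi)$. For $x\in L^2(\beta_\T)$, with Riesz projection $x_+\in H^2(\Db)$, define
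\[
(Ax)(\lambda)\coloneqq3c_t\int_0^{\rho\lambda}v(z)^2x_+'(z)\,\dd z\qquad(\lambda\in\T).
\]
Then $A\colon L^2(\beta_\T)\to L^2(\sigma)$ has norm at most $5$. If $U$ denotes multiplication by $\lambda$ on either space, then
\[
\norm{AU^{\pm1}-U^{\pm1}A}\le5(1-\rho)+8c_t\,\sigma(\T)^{1/2}.
\]
\end{lem}

\begin{proof}
\textsc{Step I.} Take $f\in L^2(\sigma)$ and set $\Cc f(z)\coloneqq\int_\T f(\lambda)(1-z\overline\lambda)^{-1}\,\dd\sigma(\lambda)$ and $G\coloneqq v\,\Cc f$. Polarizing the identity which defines $\sigma$, we get
\[
\int_\T\frac{\dd\sigma(\lambda)}{(1-z\overline\lambda)(1-\overline{u}\lambda)}=\frac{1-\psi(z)\overline{\psi(u)}}{(1-\psi(z))(1-\overline{\psi(u)})(1-z\overline{u})}\qquad(z,u\in\Db).
\]
Hence, with $b\coloneqq(\psi-t)/(1-t\psi)$,
\[
\frac{1-t^2}{t^2}\int_\T\frac{v(z)\overline{v(u)}}{(1-z\overline\lambda)(1-\overline{u}\lambda)}\,\dd\sigma(\lambda)=\frac{1-b(z)\overline{b(u)}}{1-z\overline{u}}.
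\]
The difference between the Szeg\H o kernel and the right-hand side is a positive kernel. By the inclusion theorem for reproducing kernel Hilbert spaces,
\begin{equation}\label{eq:G}
G\in H^2(\Db),\qquad\norm G_{H^2}\le\frac t{\sqrt{1-t^2}}\norm f_{L^2(\sigma)}.
\end{equation}

\textsc{Step II.} Let $a$ be area measure, and let $\norm{\,\cdot\,}_*$ be the norm of $L^2\big(\Db,\frac2\pi\log\frac1{\abs z}\,\dd a(z)\big)$. The Littlewood--Paley identity reads $\norm{g'}_*^2=\norm g_{H^2}^2-\abs{g(0)}^2$. We have $\abs v\le1$ by~\eqref{eq:elementary}, and
\[
v^2(\Cc f)'=vG'-v'G=2vG'-(vG)'.
\]
Thus $\norm{v^2(\Cc f)'}_*\le3\norm G_{H^2}$. Let $F$ be the primitive of $3c_tv^2x_+'$ which vanishes at $0$. Expanding in power series,
\[
\int_\T(Ax)\overline f\,\dd\sigma=\sum_{k\ge1}\rho^k\widehat F(k)\overline{\widehat{\Cc f}(k)}=\frac2\pi\int_{\abs z<\sqrt\rho}F'(z)\overline{(\Cc f)'(z)}\log\frac{\sqrt\rho}{\abs z}\,\dd a(z).
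\]
By~\eqref{eq:G}, the modulus of this expression is at most
\[
3c_t\norm{x_+'}_*\norm{v^2(\Cc f)'}_*\le\frac{9t}{1+t}\norm x_{L^2(\beta_\T)}\norm f_{L^2(\sigma)}.
\]
Therefore $\norm A\le5$.

\textsc{Step III.} Let $\widetilde F$ be associated with $Ux$ as $F$ is with $x$, and set $R(z)\coloneqq\widetilde F(z)-zF(z)$. Since $(Ux)_+-zx_+$ is constant, $R'=3c_tv^2x_+-F$. Now $\norm F_{H^2}=\norm{F'}_*\le3c_t\norm x$, so that $\norm{R'}_{H^2}\le6c_t\norm x$. As $R(0)=0$, we get $\sup_\Db\abs R\le\frac\pi{\sqrt6}\norm{R'}_{H^2}\le8c_t\norm x$. The estimate for $AU-UA$ follows from
\[
(AUx)(\lambda)=\rho\lambda(Ax)(\lambda)+R(\rho\lambda).
\]
The estimate for $U^{-1}$ is equivalent to it, because $U$ is unitary on both spaces.
\end{proof}

\begin{lem}\label{lem:J}
There are linear operators $J_t\colon L^2(\beta)\to L^2(\mu)$, $t\in(0,1)$, such that:
\begin{enumerate}
\item[\textnormal{(1)}] $\norm{J_t}\le5$ and $J_tH^2(\beta)\subseteq H^2(\mu)$;
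\item[\textnormal{(2)}] for every $f\in C(\bD)$, the norm of the operator $x\mapsto J_t(fx)-fJ_tx$ tends to $0$ as $t\to1^-$;
\item[\textnormal{(3)}] $J_th_t\to1$ in $L^2(\mu)$ as $t\to1^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $v_t\coloneqq t(1-\phi)/(1-t\phi)$. This function is bounded by $1$, and has radial limit $0$ at $\mu$-almost every point by Proposition~\ref{prop:slices}. We may therefore choose $\rho_t\in(t,1)$ so that $\norm{v_t(\rho_t\,\cdot\,)}_{L^2(\mu)}\le1-t$. For a Borel function $x\in L^2(\beta)$, define
\[
(J_tx)(\zeta)\coloneqq3c_t\int_0^{\rho_t}v_t(s\zeta)^2(x^\zeta)_+'(s)\,\dd s.
\]
A $\T$-invariant $\beta$-negligible set is $\mu$-negligible by Proposition~\ref{prop:slices}. Hence $J_tx$ is defined $\mu$-almost everywhere, and its class depends only on the class of $x$. Moreover, $(J_tx)^\zeta=Ax^\zeta$, where $A$ is the operator of Lemma~\ref{lem:disc} for $\psi=\phi^\zeta$ and $\rho=\rho_t$. Integrating in $\zeta$, we find that $\norm{J_t}\le5$, and that (2) holds for $f=\zeta_j$ and $f=\overline{\zeta_j}$. The functions $f$ satisfying (2) form a closed unital subalgebra of $C(\bD)$, so that (2) follows from the Stone--Weierstrass theorem.

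If $x$ is a holomorphic polynomial, then $(x^\zeta)'_+(s)=\frac\partial{\partial s}x(s\zeta)$. In this case $J_tx$ is holomorphic on $\rho_t^{-1}D$, and its homogeneous expansion converges uniformly on $\bD$. This completes the proof of (1). Finally, $c_th_t=1-v_t$, whence
\[
J_th_t=v_t(0)^3-v_t(\rho_t\,\cdot\,)^3.
\]
Since $v_t(0)\to1$, this gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:distance}]
For every holomorphic polynomial $p$, Proposition~\ref{prop:slices} gives
\[
\norm{(I-P)(fh_t)}_{L^2(\beta)}\le\norm{(f-p)h_t}_{L^2(\beta)}\to\norm{f-p}_{L^2(\mu)},
\]
which proves the first inequality. By Lemma~\ref{lem:J}, $J_t(fh_t)\to f$ in $L^2(\mu)$ and $J_tP(fh_t)\in H^2(\mu)$. Thus $d(J_t(fh_t))\le5\norm{(I-P)(fh_t)}_{L^2(\beta)}$, which proves the second.

For the last assertion, note that the bounded elements of $H^2(\mu)$ form an algebra: such an element multiplies the polynomials, hence all of $H^2(\mu)$, into $H^2(\mu)$. If this algebra contains $\overline{\zeta_1},\dots,\overline{\zeta_n}$, then it contains $C(\bD)$.
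\end{proof}

This is enough to settle the case of polydiscs.

\begin{teo}\label{teo:polydisc}
Let $\phi$ be an inner function on $D=\Db^n$, $n\ge2$. Let $\pr_j\colon\T^n\to\T^{n-1}$ be the map which deletes the $j$-th coordinate, and let $\tau_j$ be the singular part of the marginal $(\pr_j)_*\mu_\alpha$. Then
\[
\tau_j(\T^{n-1})\le d(\overline{\zeta_j})^2\le25\,\tau_j(\T^{n-1}).
\]
In particular, $H^2(\mu_\alpha)=L^2(\mu_\alpha)$ if and only if $(\pr_j)_*\mu_\alpha$ is absolutely continuous for every $j=1,\dots,n$.
\end{teo}

For rational $\phi$, criteria in terms of the level set were obtained in~\cite[Theorems 4.2 and 4.3]{ABBCS} and~\cite[Theorem 2.6]{Calzi2}. Here no regularity of $\phi$ is assumed.

\begin{proof}
Setting $z_j=0$ in the Poisson integral of $\mu_\alpha$, we see that $(\pr_j)_*\mu_\alpha$ is the Clark measure of $\phi|_{z_j=0}$. Moreover, $(I-P)(\overline{\zeta_j}h_t)=\overline{\zeta_j}\,(h_t|_{z_j=0})$. By Proposition~\ref{prop:slices}~(3), applied to $\phi|_{z_j=0}$, the squared norm of this function tends to $\tau_j(\T^{n-1})$. It remains to apply Theorem~\ref{teo:distance}.
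\end{proof}

\section{Boundary Components and Toeplitz Operators}\label{sec:3}

We give $\C^n$ the positive Hermitian Jordan triple product $\{\,\cdot\,,\,\cdot\,,\,\cdot\,\}$ associated with $D$. The facts recalled in Notation~\ref{not:jordan} and Proposition~\ref{prop:faces} are standard (cf.~\cite[\S\S\,3--6]{Loos}).

\begin{nott}\label{not:jordan}
A tripotent is an element $e$ with $\{e,e,e\}=e$. The set $M$ of all tripotents, including $0$, is a compact real algebraic set and a finite union of $K$-orbits. We set $V_0(e)\coloneqq\{z\colon\{e,e,z\}=0\}$, and call two tripotents $e,c$ orthogonal if $c\in V_0(e)$. A non-zero tripotent is primitive if it is not a sum of two non-zero orthogonal tripotents. Every $e\in M$ is a sum of pairwise orthogonal primitive tripotents, whose number is the rank of $e$. The largest possible rank is the rank $r$ of $D$, and $\bD$ is the set of the tripotents of rank $r$.

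Every $z\in\C^n$ may be written as $\sum_j\lambda_je_j$, with $\lambda_j>0$ and pairwise orthogonal tripotents $e_j$. The \emph{support tripotent} $\sum_je_j$ depends only on $z$, and we write $\rk z$ for its rank.

For $e\in M$, the set $D_e\coloneqq D\cap V_0(e)$ is a bounded symmetric domain in $V_0(e)$. The sets $e+D_e$, $e\ne0$, are the boundary components of $D$. We set
\[
S_e\coloneqq e+\mathrm bD_e=\bD\cap(e+V_0(e)),
\]
and let $\beta_e$ be the translate by $e$ of the invariant probability measure on $\mathrm bD_e$. Thus $\beta_0=\beta$, and $S_e$ is a point if and only if $e\in\bD$.
\end{nott}

\begin{prop}\label{prop:faces}
The following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $S_e$ is a compact connected real algebraic manifold, on which the stabilizer of $e$ in $K$ acts transitively, and $\beta_e$ is its normalized Hausdorff measure;
\item[\textnormal{(2)}] if $e$ is the support tripotent of $z$, then the function $\Re\langle\,\cdot\,\vert z\rangle$ attains its maximum over $\Cl(D)$ exactly on $e+\Cl(D_e)$.
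\end{enumerate}
\end{prop}

Since $S_{ke}=kS_e$ for $k\in K$, the maps $e\mapsto S_e$ and $e\mapsto\beta_e$ are continuous for the Hausdorff distance and the vague topology, respectively. They are injective, because $e$ is the barycentre of $\beta_e$.

\begin{deff}
For $e\in M$, the \emph{Smirnov class} $N^+(\beta_e)$ is the closure of the holomorphic polynomials for the distance $\int\log(1+\abs{f-g})\,\dd\beta_e$.
\end{deff}

We include a proof of the familiar properties that we shall use.

\begin{lem}\label{lem:smirnov}
The following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $N^+(\beta_e)$ is an algebra, and $N^+(\beta_e)\cap L^2(\beta_e)=H^2(\beta_e)$;
\item[\textnormal{(2)}] $\log\abs f\in L^1(\beta_e)$ for every non-zero $f\in H^2(\beta_e)$, and the real-valued elements of $H^2(\beta_e)$ are constant;
\item[\textnormal{(3)}] if $\tau$ is a finite positive measure, $\log w\in L^1(\tau)$, and $\int\abs{f_k}^2w\,\dd\tau\to0$, then $\int\log(1+\abs{f_k})\,\dd\tau\to0$;
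\item[\textnormal{(4)}] if $\mu=\int_Mw_e\cdot\beta_e\,\dd\nu(e)$, with $\log w_e\in L^1(\beta_e)$ for $\nu$-almost every $e$, then each $f\in H^2(\mu)$ belongs to $N^+(\beta_e)$ for $\nu$-almost every $e$. If $f$ is also real-valued and bounded, then it is $\beta_e$-almost everywhere constant for $\nu$-almost every $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inequality $\log(1+\abs{fg})\le\log(1+\abs f)+\log(1+\abs g)$ and Vitali's convergence theorem show that $N^+(\beta_e)$ is an algebra. It clearly contains $H^2(\beta_e)$. For the rest of (1) and for (2), we may replace $D$ with $D_e$ and assume that $e=0$. Let $f\in L^2(\beta)$ be the limit in $N^+(\beta)$ of polynomials $p_k$. Along a subsequence, $p_k^\zeta\to f^\zeta$ in the Smirnov class of the disc for almost every $\zeta$. By Smirnov's theorem $f^\zeta\in H^2(\Db)$, and its Taylor coefficients are the limits of those of $p_k^\zeta$. Thus $f_j(\zeta)\coloneqq\widehat{f^\zeta}(j)$ vanishes for $j<0$. For $j\ge0$ it is an almost everywhere limit of homogeneous polynomials of degree $j$, hence is such a polynomial. Therefore $f=\sum_jf_j\in H^2(\beta)$.

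(2) If $f_j$ is the first non-zero homogeneous component of $f$, Jensen's inequality on the slices gives $\int\log\abs f\,\dd\beta\ge\int\log\abs{f_j}\,\dd\beta$. The latter integral is finite, since $f_j$ is real analytic and non-zero on a compact connected manifold. If $f$ is real-valued, then almost all its slices are constant, so that $f=f_0$.

(3) The $f_k$ tend to $0$ in measure. The functions $\log(1+\abs{f_k})$ are bounded by $\abs{f_k}\sqrt w+\abs{\log w}$, hence are uniformly integrable.

(4) Choose polynomials $p_k$ with $\sum_k\norm{p_k-f}^2_{L^2(\mu)}<\infty$. Then $p_k\to f$ in $L^2(w_e\cdot\beta_e)$ for $\nu$-almost every $e$, and we may apply (3), and then (1) and (2).
\end{proof}

Let $\Tc$ be the separable $C^*$-algebra generated by the Toeplitz operators $T_f\colon x\mapsto P(fx)$ on $H^2(\beta)$, for $f\in C(\bD)$. We set
\[
Q_f\coloneqq T_{\abs f^2}-T_f^*T_f,\qquad\text{so that}\qquad\langle Q_fx\vert x\rangle=\norm{(I-P)(fx)}^2_{L^2(\beta)}.
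\]

\begin{teo}[Upmeier]\label{teo:upmeier}
For every $e\in M$ there is an irreducible representation $\pi_e$ of $\Tc$ on $H^2(\beta_e)$ which maps each $T_f$ to the Toeplitz operator with symbol $f|_{S_e}$. Every irreducible representation of $\Tc$ is unitarily equivalent to some $\pi_e$.
\end{teo}

For irreducible $D$ this is proved in~\cite{Upmeier1,Upmeier2}, where $\Tc$ is shown to be solvable, hence of type I. In general, $\Tc$ is the spatial tensor product of the algebras of the irreducible factors of $D$. Since these are of type I, the irreducible representations of $\Tc$ are the tensor products of irreducible representations of the factors, and the statement follows.

\begin{lem}\label{lem:states}
Let $\omega$ be a positive linear functional on $\Tc$. Then $\omega=\int_M\omega_e\,\dd\nu_0(e)$ for a finite positive measure $\nu_0$ on $M$ and a weak-$*$ Borel family of states $\omega_e$ such that, for $\nu_0$-almost every $e$:
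\begin{enumerate}
\item[\textnormal{(1)}] there is a weight $w_e$, with $\log w_e\in L^1(\beta_e)$, such that $\omega_e(T_f)=\int fw_e\,\dd\beta_e$ for every $f\in C(\bD)$;
\item[\textnormal{(2)}] $\omega_e(Q_f)\le\int\abs{f-g}^2w_e\,\dd\beta_e$ for every $f\in C(\bD)$ and every $g\in N^+(\beta_e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be a pure state. By Theorem~\ref{teo:upmeier}, $y=\langle\pi_e(\,\cdot\,)\xi\vert\xi\rangle$ for some $e=e(y)\in M$ and some unit vector $\xi\in H^2(\beta_e)$. By Lemma~\ref{lem:smirnov}, $y$ satisfies (1) with the weight $\abs\xi^2$. It also satisfies (2). Indeed, $y(Q_f)$ is the squared distance of $f\xi$ from $H^2(\beta_e)$, and $g\xi\in N^+(\beta_e)\cap L^2(\beta_e)=H^2(\beta_e)$ whenever the right-hand side of (2) is finite. The measure $f\mapsto y(T_f)$ depends continuously on $y$ and has support $S_{e(y)}$, so that $y\mapsto e(y)$ is a well-defined Borel map.

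By Choquet's theorem, $\omega=\int y\,\dd\gamma(y)$ for a finite positive measure $\gamma$ on the Polish space of pure states. Let $\nu_0$ be the image of $\gamma$ under $y\mapsto e(y)$, let $(\gamma_e)$ be the corresponding disintegration of $\gamma$ into probability measures, and set $\omega_e\coloneqq\int y\,\dd\gamma_e(y)$. The existence of the density $w_e$ and the inequality (2) follow by integration. Finally, recall that, for $0\le w\in L^1(\beta_e)$,
\[
\exp\int\log w\,\dd\beta_e=\inf\left\{\int\exp(f)\,w\,\dd\beta_e\colon f\in C(S_e)\text{ real-valued},\ \int f\,\dd\beta_e=0\right\}.
\]
Hence the geometric mean of $w_e$ is at least the $\gamma_e$-average of the geometric means of the weights $\abs\xi^2$. These are all strictly positive, so that $\log w_e\in L^1(\beta_e)$.
\end{proof}

\section{The Space $H^2(\mu_\alpha)$ on General Domains}\label{sec:4}

Recall that $\mu$ is the singular part of $\mu_\alpha$, and equals $\mu_\alpha$ when $\phi$ is inner.

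\begin{deff}\label{def:admissible}
A Borel map $\eta\colon\bD\to M$ is \emph{admissible} if there is a Borel function $w\ge0$ on $\bD$ such that, with $\nu\coloneqq\eta_*\mu$,
\[
\mu=\int_Mw\cdot\beta_e\,\dd\nu(e),
\]
and such that, for $\nu$-almost every $e$, one has $\log w\in L^1(\beta_e)$ and $\eta=e$ $\beta_e$-almost everywhere.
\end{deff}

In this case $\zeta\in S_{\eta(\zeta)}$ for $\mu$-almost every $\zeta$. The identity map is always admissible. To check admissibility, it suffices to find a representation as above with any $\sigma$-finite measure in place of $\nu$, and with weights $w_e$ which may depend on $e$. Indeed, after normalizing the weights one obtains the disintegration of $\mu$ along $\eta$, and one may take for $w$ the density of $\mu$ with respect to $\int_M\beta_e\,\dd\nu(e)$.

\begin{teo}\label{teo:main}
There is an admissible map $\eps\colon\bD\to M$, unique up to $\mu$-negligible sets, such that
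\begin{equation}\label{eq:main}
H^2(\mu)=\left\{f\in L^2(\mu)\colon f\in N^+(\beta_e)\text{ for $\eps_*\mu$-almost every }e\right\}.
\end{equation}
It is the coarsest admissible map: if $\eta$ is admissible, then $S_{\eta(\zeta)}\subseteq S_{\eps(\zeta)}$ for $\mu$-almost every $\zeta$.
\end{teo}

Lemma~\ref{lem:states} will represent $\mu$ as an integral of measures on the sets $S_e$. A point of $\bD$ lies in general on a continuum of such sets, and the main task is to extract an essentially disjoint family. We do this by means of a partition of unity in $H^2(\mu)$.

\begin{proof}
\textsc{Step I.} Take the $J_t$ as in Lemma~\ref{lem:J}. Since $\Tc$ is separable and the $h_t$ are bounded in $H^2(\beta)$, there is a sequence $t_k\to1^-$ such that, for every $T\in\Tc$, the limits
\[
\omega(T)\coloneqq\lim_k\langle Th_{t_k}\vert h_{t_k}\rangle,\qquad L(T)\coloneqq\lim_kJ_{t_k}Th_{t_k}
\]
exist, the second one weakly in $H^2(\mu)$. Then $L(I)=1$, and $\omega(T_f)=\int f\,\dd\mu$ for $f\in C(\bD)$. In addition, $fL(T)$ is the weak limit of $J_{t_k}(fTh_{t_k})$, while $J_{t_k}P(fTh_{t_k})\in H^2(\mu)$. The norm and $d$ are weakly lower semicontinuous, so that
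\[
\norm{fL(T)}^2_{L^2(\mu)}\le25\,\omega(T^*T_{\abs f^2}T),\qquad d(fL(T))^2\le25\,\omega(T^*Q_fT).
\]
Let $\pi_\omega$ be the GNS representation of $\omega$, with space $H_\omega$ and cyclic vector $\xi$. By the first inequality with $f=1$, the map $\pi_\omega(T)\xi\mapsto L(T)$ extends to a bounded operator $J\colon H_\omega\to H^2(\mu)$. We have $J\xi=1$ and, by continuity,
\begin{equation}\label{eq:Jomega}
\norm{fJx}^2_{L^2(\mu)}\le25\langle\pi_\omega(T_{\abs f^2})x\vert x\rangle,\qquad d(fJx)^2\le25\langle\pi_\omega(Q_f)x\vert x\rangle
\end{equation}
for every $x\in H_\omega$ and every $f\in C(\bD)$.

\textsc{Step II.} Apply Lemma~\ref{lem:states} to $\omega$. For a Borel set $A\subseteq M$, define
\[
\omega^A\coloneqq\int_A\omega_e\,\dd\nu_0(e),\qquad\mu^A\coloneqq\int_Aw_e\cdot\beta_e\,\dd\nu_0(e),
\]
so that $\mu^M=\mu$. Since $0\le\omega^A\le\omega$, there is a unique operator $R_A$ in the commutant of $\pi_\omega(\Tc)$ such that $\omega^A=\langle\pi_\omega(\,\cdot\,)R_A\xi\vert\xi\rangle$, and $0\le R_A\le I$ (cf.~\cite[2.5.1]{Dixmier}). Set
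\[
g_A\coloneqq JR_A\xi\in H^2(\mu).
\]
Then $A\mapsto g_A$ is finitely additive and $g_M=1$. If $T\in\Tc$ is positive, then $\langle\pi_\omega(T)R_A\xi\vert R_A\xi\rangle\le\omega^A(T)$, because $R_A^2\le R_A$. Thus~\eqref{eq:Jomega} yields
\begin{equation}\label{eq:local}
\abs{g_A}^2\cdot\mu\le25\,\mu^A
\end{equation}
and
\begin{equation}\label{eq:dist}
d(fg_A)^2\le25\,\omega^A(Q_f)\qquad(f\in C(\bD)).
\end{equation}
In particular, $\abs{g_A}\le5$ and $\norm{g_A}^2_{L^2(\mu)}\le25\,\nu_0(A)$, so that $A\mapsto g_A$ is countably additive in $L^2(\mu)$.

\textsc{Step III.} We claim that $g_Ag_B=0$ whenever $A$ and $B$ are disjoint. For $B\subseteq M$, let $S(B)$ be the compact set $\bigcup_{e\in\Cl(B)}S_e$. We first show that, for any two Borel sets $A,B$,
\begin{equation}\label{eq:inclusion}
g_Ag_B\ne0\implies S_e\subseteq S(B)\text{ for some }e\in A.
\end{equation}
By~\eqref{eq:local}, we may choose a bounded Borel representative of $g_B$ which vanishes off $S(B)$. By Lemma~\ref{lem:smirnov}, it belongs to $H^2(\beta_e)$ for $\nu_0$-almost every $e$. By~\eqref{eq:local} again,
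\[
25\int\abs{g_B}^2\,\dd\mu^A\ge\int\abs{g_Ag_B}^2\,\dd\mu>0.
\]
Hence $g_B$ is a non-zero element of $H^2(\beta_e)$ for some $e\in A$. It is then non-zero $\beta_e$-almost everywhere, so that the closed set $S(B)$ contains $S_e$. This proves~\eqref{eq:inclusion}.

Now suppose that $A,B$ are disjoint and compact, and that $g_Ag_B\ne0$. By additivity, there are Borel sets $A_k\subseteq A$ and $B_k\subseteq B$ of diameter at most $1/k$ with $g_{A_k}g_{B_k}\ne0$. Along a subsequence, they converge to points $a\in A$ and $b\in B$. Apply~\eqref{eq:inclusion} to $(A_k,B_k)$ and to $(B_k,A_k)$. By the continuity of $e\mapsto S_e$, we obtain $S_a\subseteq S_b\subseteq S_a$. Thus $a=b$, which is impossible. The claim for Borel sets follows from the inner regularity of $\nu_0$.

\textsc{Step IV.} By \textsc{Step III}, $g_A(1-g_A)=0$. Therefore $g_A$ is a characteristic function, and $A\mapsto\{g_A=1\}$ is a $\sigma$-homomorphism from the Borel sets of $M$ to the measure algebra of $\mu$. Such a homomorphism is induced by a point map (Sikorski's theorem, cf.~\cite[Theorem 15.9]{Kechris}): there is a Borel map $\eps\colon\bD\to M$ such that $g_A=\chi_A\circ\eps$ in $L^2(\mu)$ for every $A$.

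In particular, every bounded Borel function of $\eps$ belongs to $H^2(\mu)$. By Lemma~\ref{lem:smirnov}~(4), for $\nu_0$-almost every $e$ the map $\eps$ agrees $\beta_e$-almost everywhere with the constant $\kappa(e)\coloneqq\int\eps\,\dd\beta_e$. Multiplying~\eqref{eq:local} by $\chi_A\circ\eps$, we get
\[
(\chi_A\circ\eps)\cdot\mu\le25\,\mu^{A\cap\kappa^{-1}(A)}.
\]
Summing over a finite Borel partition of $M$ into sets of diameter at most $\delta$, we find $\mu\le25\,\mu^{E_\delta}$, where $E_\delta\coloneqq\{e\in M\colon\abs{\kappa(e)-e}\le\delta\}$. Letting $\delta\to0^+$,
\[
\mu^E\le\mu\le25\,\mu^E,\qquad E\coloneqq\{e\in M\colon\kappa(e)=e\}.
\]
Consequently, $\mu=\int_E\theta w_e\cdot\beta_e\,\dd\nu_0(e)$ for a Borel function $\theta\colon\bD\to[1,25]$. This shows that $\eps$ is admissible, that $\eps_*\mu$ is equivalent to $\chi_E\cdot\nu_0$, and that $g_E=1$.

\textsc{Step V.} The inclusion $\subseteq$ in~\eqref{eq:main} is Lemma~\ref{lem:smirnov}~(4). Conversely, let $f$ belong to the right-hand side, and take continuous functions $f_k$ which converge to $f$ in $L^2(\mu)$. By~\eqref{eq:dist} with $A=E$ and by Lemma~\ref{lem:states}~(2),
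\[
d(f_k)^2\le25\,\omega^E(Q_{f_k})\le25\int\abs{f_k-f}^2\,\dd\mu^E\to0.
\]
Hence $f\in H^2(\mu)$.

Finally, let $\eps$ be any admissible map satisfying~\eqref{eq:main}, and let $\eta$ be admissible. The real coordinates of $\eps$ belong to $H^2(\mu)$ by~\eqref{eq:main}. By Lemma~\ref{lem:smirnov}~(4), for $\eta_*\mu$-almost every $e$ the map $\eps$ agrees $\beta_e$-almost everywhere with a constant $e'$. Since $\zeta\in S_{\eps(\zeta)}$ for $\mu$-almost every $\zeta$, we get $S_e\subseteq S_{e'}$ for $\eta_*\mu$-almost every $e$. Thus $\eps$ is the coarsest admissible map, and this also gives uniqueness.
\end{proof}

We now turn to the equality $H^2(\mu)=L^2(\mu)$.

\begin{deff}
Let $\Gamma$ be the compact set of the pairs $(e,c)$ of orthogonal tripotents such that $c$ is primitive and $e+c\in\bD$. A \emph{torus} is a set $e+\T c$, with $(e,c)\in\Gamma$. A \emph{toral measure} is the image of $\gamma\otimes\beta_\T$ under the map $(e,c,\lambda)\mapsto e+\lambda c$, where $\gamma$ is a probability measure on $\Gamma$.
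\end{deff}

When $D$ is of tube type, the tori are the relative boundaries of the one-dimensional boundary components, as in~\cite[Definition 4.3]{Calzi2}. In $\T^n$ they are the coordinate circles. If $e\in M\setminus\bD$, then every $\zeta\in S_e$ lies on a torus contained in $S_e$: it suffices to take $\zeta-c+\T c$, where $c$ is a primitive summand of the tripotent $\zeta-e$.

\begin{cor}\label{cor:szego}
The following conditions are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $H^2(\mu)=L^2(\mu)$;
\item[\textnormal{(2)}] $\int\log\frac{\dd\mu}{\dd\Lambda}\,\dd\Lambda=-\infty$ for every toral measure $\Lambda$, where $\frac{\dd\mu}{\dd\Lambda}$ is the density of the part of $\mu$ which is absolutely continuous with respect to $\Lambda$;
\item[\textnormal{(3)}] $\eps(\zeta)=\zeta$ for $\mu$-almost every $\zeta$.
\end{enumerate}
\end{cor}

For $D=\Db$ the only toral measure is $\beta_\T$, and (2) is Szeg\H o's condition. The proof of (1) $\implies$ (2) follows the idea of~\cite[Proposition 4.4]{Calzi2}, namely restriction to almost every torus.

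\begin{proof}
(1) $\implies$ (2). Suppose that (2) fails for the toral measure $\Lambda$ defined by $\gamma$, so that $\log\frac{\dd\mu}{\dd\Lambda}\in L^1(\Lambda)$. Take polynomials $p_k$ which converge to $\overline{\zeta_j}$ in $L^2(\mu)$. By Lemma~\ref{lem:smirnov}~(3), $\int\log(1+\abs{p_k-\overline{\zeta_j}})\,\dd\Lambda\to0$. Hence $\lambda\mapsto\overline{e_j+\lambda c_j}$ is in the Smirnov class of the disc for $\gamma$-almost every $(e,c)$. This forces $c_j=0$ for every $j$, whereas $c\neq0$.

(2) $\implies$ (3). If $e\in M\setminus\bD$, then $\beta_e$ is toral: it is the average, over the stabilizer of $e$, of the normalized length measure on a torus contained in $S_e$. The toral measures form a convex and vaguely compact set, so that every average of such $\beta_e$ is toral. Suppose that (3) fails, and let $\nu,w$ be associated with $\eps$ as in Definition~\ref{def:admissible}. Then there is a Borel set $A\subseteq M\setminus\bD$, with $\nu(A)>0$, on which $\int\abs{\log w}\,\dd\beta_e$ is bounded. The toral measure $\Lambda\coloneqq\nu(A)^{-1}\int_A\beta_e\,\dd\nu(e)$ satisfies $\mu\ge\nu(A)w\cdot\Lambda$, which contradicts (2).

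(3) $\implies$ (1). If $e\in\bD$, then $\beta_e$ is a point mass, and the condition in~\eqref{eq:main} is void.
\end{proof}

If $D$ is a ball, then $M=\{0\}\cup\bD$, and (3) holds because $\mu$ is singular with respect to $\beta_0$. We thus recover~\cite[Lemma 4.2]{AD}.

\begin{oss}
For arbitrary $\phi$, the characteristic function of $\phi_1^{-1}(\alpha)$ is the limit of the functions $2^{-k}(1+\overline\alpha\phi_1)^k\in H^2(\mu_\alpha)$. Hence $H^2(\mu_\alpha)=H^2(\mu)\oplus H^2(\mu_\alpha-\mu)$. We do not describe the second summand, which vanishes for inner $\phi$. On $\T^n$, every continuous weight $W\ge0$ is the density of the absolutely continuous part of some Clark measure (apply~\cite[Theorem 2.4.2]{Rudin} to $C-W$, for a large constant $C$). Describing that summand would therefore include the problem of polynomial approximation with an arbitrary continuous weight.
\end{oss}

\section{Rational Inner Functions}\label{sec:5}

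In this section $\phi=p/q$ is inner, with $p,q$ coprime polynomials, so that $q$ has no zeros in $D$. We let $m$ be the real dimension of $\bD$, and set
\[
N\coloneqq\{\zeta\in\bD\colon q(\zeta)=0\},\qquad V_\alpha\coloneqq\{\zeta\in\bD\colon p(\zeta)=\alpha q(\zeta)\}.
\]
By~\cite[Theorem 2.3]{Calzi2}, $\dim N\le m-2$, $\dim V_\alpha=m-1$, and
\begin{equation}\label{eq:calzi}
\mu_\alpha=C\abs{\nabla\phi}^{-1}\chi_{V_\alpha\setminus N}\cdot\Hc^{m-1}
\end{equation}
for a constant $C>0$, where $\Hc^k$ denotes Hausdorff measure. Following~\cite[Definition 4.3]{Calzi2}, we say that $V_\alpha$ \emph{contains a bundle of tori} if the union of the tori contained in $V_\alpha$ has dimension $m-1$. We refer to~\cite[Chapters 2 and 9]{BCR} for the standard facts on semi-algebraic sets used below.

For $\zeta\in\bD\setminus N$, let $s(\zeta)$ be the support tripotent of
\[
G(\zeta)\coloneqq\phi(\zeta)\overline{\nabla\phi(\zeta)}.
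\]
If $D$ is of tube type, we let $\det$ be the Jordan determinant relative to some element of $\bD$. It is a homogeneous polynomial which vanishes exactly at the elements of rank $<r$. We write $\det^\sharp$ for the polynomial with conjugate coefficients.

\begin{teo}\label{teo:rational}
The map $\eps$ of Theorem~\ref{teo:main} equals $s$ $\mu_\alpha$-almost everywhere. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $H^2(\mu_\alpha)=L^2(\mu_\alpha)$;
\item[\textnormal{(2)}] $V_\alpha$ does not contain a bundle of tori;
\item[\textnormal{(3)}] the set $\{\zeta\in V_\alpha\setminus N\colon\rk G(\zeta)<r\}$ has dimension at most $m-2$.
\end{enumerate}
If $D$ is of tube type, they are also equivalent to:
\begin{enumerate}
\item[\textnormal{(4)}] the polynomials $F\coloneqq p-\alpha q$ and $\det^\sharp(\nabla F)$ are coprime.
\end{enumerate}
\end{teo}

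The implication (1) $\implies$ (2) is~\cite[Proposition 4.4]{Calzi2}, and its converse was known for polydiscs~\cite[Theorem 2.6]{Calzi2}. We first determine the fibres of $s$.

\begin{lem}\label{lem:hopf}
Take $\zeta\in V_\alpha\setminus N$. Then $\zeta\in S_{s(\zeta)}\subseteq V_\alpha$. If $X$ is a torus or one of the sets $S_e$, and $\zeta\in X\subseteq V_\alpha$, then $X\subseteq S_{s(\zeta)}$. In particular, the fibre through $\zeta$ of the restriction of $s$ to $V_\alpha\setminus N$ is $S_{s(\zeta)}\setminus N$.
\end{lem}

\begin{proof}
Set $e\coloneqq s(\zeta)$. The differential of $\overline\alpha\phi$ at $\zeta$ is $\langle\,\cdot\,\vert G(\zeta)\rangle$. Near $\zeta$ we have $\abs\phi\le1$ on the convex set $\Cl(D)$, and $\overline\alpha\phi(\zeta)=1$. Hence $\zeta$ maximizes $\Re\langle\,\cdot\,\vert G(\zeta)\rangle$ over $\Cl(D)$. By Proposition~\ref{prop:faces}, $\zeta\in S_e$ and $G(\zeta)\perp V_0(e)$.

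The function $\psi(\lambda)\coloneqq\overline\alpha\phi(e+\lambda(\zeta-e))$ is holomorphic near $1$, is bounded by $1$ at the nearby points of $\Db$, and satisfies $\psi(1)=1$ and $\psi'(1)=0$. By Hopf's lemma, it is constant. Thus, for $\lambda<1$ close to $1$, the restriction of $\abs\phi$ to $e+D_e$ has a local maximum at the interior point $e+\lambda(\zeta-e)$, where $\phi=\alpha$. By the maximum principle, $p-\alpha q$ vanishes on $e+V_0(e)$. Therefore $S_e\subseteq V_\alpha$.

If $X$ is as in the statement, then $p-\alpha q$ vanishes on the complex affine span of $X$. Consequently, $\langle z-\zeta\vert G(\zeta)\rangle=0$ for $z\in X$, so that $X\subseteq S_e$ by Proposition~\ref{prop:faces}. Finally, if $\zeta'\in S_e\setminus N$, applying this at $\zeta'$ and then at $\zeta$ gives $S_e\subseteq S_{s(\zeta')}\subseteq S_e$, whence $s(\zeta')=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:rational}]
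\textsc{Step I.} We show that $s$, extended by $0$ on $N$, is admissible. It is a semi-algebraic map, by Proposition~\ref{prop:faces}~(2). Split $s(V_\alpha\setminus N)$ into finitely many connected semi-algebraic manifolds $Y$, and set $U_Y\coloneqq s^{-1}(Y)\cap(V_\alpha\setminus N)$. The number $k\coloneqq\dim S_e$ is the same for all $e\in Y$, and $\dim U_Y=\dim Y+k$ by Lemma~\ref{lem:hopf}. By~\eqref{eq:calzi}, we need only consider those $Y$ for which $\dim U_Y=m-1$.

Choose a relatively closed semi-algebraic subset $Z$ of $U_Y$, of dimension at most $m-2$, so that $U_Y\setminus Z$ is an $(m-1)$-dimensional manifold on which $s$ is smooth and of locally constant rank. The fibres of $s$ on $U_Y\setminus Z$ are the open subsets $O_e\coloneqq S_e\setminus(N\cup Z)$ of the $S_e$. Hence $s\colon U_Y\setminus Z\to Y$ is a submersion. By~\eqref{eq:calzi} and the coarea formula,
\[
\chi_{U_Y}\cdot\mu_\alpha=\int_YW\chi_{O_e}\cdot\Hc^k\,\dd\Hc^{\dim Y}(e),
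\]
where $W$ is the quotient of $C\abs{\nabla\phi}^{-1}$ by the coarea factor of $s$. Note that $\nabla\phi\ne0$ on $V_\alpha\setminus N$ by Lemma~\ref{lem:hopf}, since $S_0\not\subseteq V_\alpha$. Thus $W$ is continuous, strictly positive, and semi-algebraic on $U_Y\setminus Z$.

Since $\dim Z<\dim Y+k$, we have $\dim(S_e\setminus O_e)<k$ for almost every $e\in Y$. By \L ojasiewicz's inequality, $W$ and $1/W$ grow on $O_e$ at most like a negative power of the distance from $S_e\setminus O_e$. Therefore $\log W\in L^1(\beta_e)$ for almost every $e\in Y$, and $s$ is admissible.

\textsc{Step II.} By Theorem~\ref{teo:main}, $S_{s(\zeta)}\subseteq S_{\eps(\zeta)}$ for $\mu_\alpha$-almost every $\zeta$. Since $\eps$ is admissible and $\mu_\alpha$ is concentrated on the closed set $V_\alpha$, we also have $\zeta\in S_{\eps(\zeta)}\subseteq V_\alpha$ for $\mu_\alpha$-almost every $\zeta$. Lemma~\ref{lem:hopf} then gives the opposite inclusion, so that $\eps=s$.

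The set in (3) consists of the $\zeta\in V_\alpha\setminus N$ with $s(\zeta)\ne\zeta$. By~\eqref{eq:calzi}, it is $\mu_\alpha$-negligible if and only if (3) holds. Hence (1) and (3) are equivalent by Corollary~\ref{cor:szego}. By Lemma~\ref{lem:hopf}, the same set coincides, outside $N$, with the union of the tori contained in $V_\alpha$. Hence (2) and (3) are equivalent.

\textsc{Step III.} Let $D$ be of tube type, and let $X$ be the set of the common zeros of $F$ and $\det^\sharp(\nabla F)$ in $\C^n$. Since $\nabla\phi=\nabla F/q$ on $V_\alpha\setminus N$, condition (3) means that $\mu_\alpha(X\cap\bD)=0$. Observe that a complex algebraic set of codimension at least $2$ which does not contain $0$ is disjoint from $\C\zeta$ for $\beta$-almost every $\zeta$, because the cone over it lies in a hypersurface. Observe also that $F(0)\ne0$ and $q(0)\ne0$.

If (4) holds, the first observation applies to $X$, so that $\mu_\alpha(X\cap\bD)=0$ by Proposition~\ref{prop:slices}. Otherwise, let $F_1$ be a non-constant common factor. For $\beta$-almost every $\zeta$, the polynomial $F_1^\zeta$ is non-constant, $p^\zeta$ and $q^\zeta$ have no common zero, and $\phi^\zeta$ is a finite Blaschke product. A root $\lambda$ of $F_1^\zeta$ then satisfies $\phi^\zeta(\lambda)=\alpha$, so that it lies on $\T$ and is an atom of $\sigma_\zeta$. By Proposition~\ref{prop:slices}, $\mu_\alpha(X\cap\bD)>0$.
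\end{proof}

\begin{cor}
For a rational inner function, the set of the $\alpha\in\T$ such that $H^2(\mu_\alpha)\ne L^2(\mu_\alpha)$ is either finite or the whole of $\T$.
\end{cor}

\begin{proof}
The elements of rank $<r$ form an algebraic cone. Hence $Z\coloneqq\{\zeta\in\bD\setminus N\colon\rk G(\zeta)<r\}$ is the trace on $\bD\setminus N$ of a real algebraic set. Since $\bD$ is a connected analytic manifold, either $Z=\bD\setminus N$ or $\dim Z\le m-1$. In the first case, condition (3) of Theorem~\ref{teo:rational} fails for every $\alpha$. In the second case, only finitely many fibres of the semi-algebraic map $\phi\colon Z\to\T$ can have dimension $m-1$.
\end{proof}

Both alternatives occur on irreducible domains.

\begin{ex}
Let $D$ be the unit ball of the $2\times2$ matrices $z=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for the operator norm. Then $\bD=U(2)$, and $\det=\det^\sharp$ is the usual determinant. For the inner function $\phi(z)=(\det z-d)/(1-a)$ of~\cite[Example 4.6]{Calzi2}, we have $F=\det z-d+\alpha a-\alpha$ and
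\[
\det(\nabla F)=(d+\alpha)(a-1)-bc=F.
\]
We thus recover the fact that $H^2(\mu_\alpha)\ne L^2(\mu_\alpha)$ for every $\alpha$.

Next, consider
\[
\phi(z)=\frac{\Tr z-2\det z}{2-\Tr z},\qquad\text{so that}\qquad\frac{1+\phi(z)}{1-\phi(z)}=\frac12\Tr\big((I+z)(I-z)^{-1}\big).
\]
The second formula shows that $\phi$ is inner. Here $F=(1+\alpha)\Tr z-2\det z-2\alpha$ and $\det(\nabla F)=(1-\alpha)^2-2F$. Hence $H^2(\mu_\alpha)=L^2(\mu_\alpha)$ if and only if $\alpha\ne1$. The level set for $\alpha=1$ consists of the matrices $\zeta=e+\lambda(I-e)$, where $e$ is an orthogonal projector of rank $1$ and $\lambda\in\T$. For $\lambda\ne1$ we have $s(\zeta)=e$, and Weyl's integration formula gives $w(\zeta)=\frac12\abs{1-\lambda}^2$. In particular, the weight associated with $\eps$ need not be bounded below on the fibres.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AD} A.\ B.\ Aleksandrov, E.\ Doubtsov, \emph{Clark measures on the complex sphere}, J.\ Funct.\ Anal.\ \textbf{278} (2020), 108314.

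\bibitem{ABBCS} J.\ T.\ Anderson, L.\ Bergqvist, K.\ Bickel, J.\ A.\ Cima, A.\ A.\ Sola, \emph{Clark measures for rational inner functions II: general bidegrees and higher dimensions}, Ark.\ Mat.\ \textbf{62} (2024), 331--368.

\bibitem{BCS} K.\ Bickel, J.\ A.\ Cima, A.\ A.\ Sola, \emph{Clark measures for rational inner functions}, Michigan Math.\ J.\ \textbf{73} (2023), 1021--1057.

\bibitem{BCR} J.\ Bochnak, M.\ Coste, M.-F.\ Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Calzi1} M.\ Calzi, \emph{Clark measures on bounded symmetric domains}, arXiv:2403.05429.

\bibitem{Calzi2} M.\ Calzi, \emph{Clark measures associated with rational inner functions on bounded symmetric domains}, arXiv:2410.20985.

\bibitem{CMR} J.\ A.\ Cima, A.\ L.\ Matheson, W.\ T.\ Ross, \emph{The Cauchy Transform}, Amer.\ Math.\ Soc., 2006.

\bibitem{Clark} D.\ N.\ Clark, \emph{One dimensional perturbations of restricted shifts}, J.\ Analyse Math.\ \textbf{25} (1972), 169--191.

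\bibitem{Dixmier} J.\ Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{Doubtsov} E.\ Doubtsov, \emph{Clark measures on the torus}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{148} (2020), 2009--2017.

\bibitem{Kechris} A.\ S.\ Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Loos} O.\ Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, Lecture Notes, University of California, Irvine, 1977.

\bibitem{Pommerenke} Ch.\ Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment.\ Math.\ Helv.\ \textbf{52} (1977), 591--602.

\bibitem{Rudin} W.\ Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{Sarason} D.\ Sarason, \emph{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, 1994.

\bibitem{Thomson} J.\ E.\ Thomson, \emph{Approximation in the mean by polynomials}, Ann.\ of Math.\ (2) \textbf{133} (1991), 477--507.

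\bibitem{Upmeier1} H.\ Upmeier, \emph{Toeplitz operators on bounded symmetric domains}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{280} (1983), 221--237.

\bibitem{Upmeier2} H.\ Upmeier, \emph{Toeplitz $C^*$-algebras on bounded symmetric domains}, Ann.\ of Math.\ (2) \textbf{119} (1984), 549--576.

\end{thebibliography}

\end{document}
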